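\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\allowdisplaybreaks
\setlist[enumerate]{label=(\roman*),leftmargin=2.6em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\title[Polynomial Identities and Completion]{Completion Preserves Continuous Inverse Algebras Exactly in the Varieties with a Polynomial Identity}
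\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Neeb asked in 2006 whether continuous inverse algebras (CIAs) are stable under completion. Gl\"ockner and Neeb proved stability for commutative algebras, and Han gave a noncommutative counterexample in 2026. We show that the dividing line is the presence of a polynomial identity. Every CIA satisfying such an identity is locally $m$-convex, and its completion is a CIA. Hence the CIAs in a variety of algebras are stable under completion if and only if the variety is proper. The proof rests on a form of Shirshov's height theorem with exponentially bounded coefficients.

We also strengthen the counterexample. The simple algebra $\bigcup_kM_{2^k}(\C)$ has a nuclear CIA topology, given by a sequence of norms, whose completion is not a CIA. A second counterexample is quasi-complete. A third has a dense subalgebra with growth function $(n+1)(n+2)/2$, the least possible. Finally, every complete locally $m$-convex algebra is a quotient of a closed subalgebra of the completion of a CIA.
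\end{abstract}

\maketitle

\section{Introduction}

\subsection{Open unit groups and completion}

Unless they are introduced as ideals or nil subalgebras, our algebras are associative and unital. The scalars are complex unless $\R$ is mentioned. A locally convex algebra is assumed Hausdorff, with jointly continuous multiplication. It is \emph{locally $m$-convex} if submultiplicative seminorms define its topology. It is a \emph{continuous inverse algebra} (CIA) if the unit group $A^\times$ is open and inversion is continuous. In that case $A^\times$ is a Lie group \cite{Gl}.

Lie theory needs some completeness of the model space, so one would like to replace $A$ by its completion $\widehat A$. We study when the CIA axioms survive this step, and how badly they can fail.

\subsection{From the commutative case to a counterexample}

The question is Problem~VIII.1 of Neeb's survey \cite{Neeb} and Problem~10.6.6 of the monograph \cite{GN26}. For commutative CIAs the answer is positive \cite[Proposition~10.6.10]{GN26}, and such algebras are locally $m$-convex by a theorem of Turpin \cite{Turpin}. The latter conclusion fails for noncommutative algebras, as \.Zelazko showed \cite{Zel}.

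Han \cite{Han} recently answered Neeb's question negatively. He constructed a metrizable locally $m$-convex CIA whose completion has continuous inversion but a nonopen unit group. The construction uses Dixon's semisimple Banach algebra with a dense nil subalgebra \cite{Dixon}, and moves a nonunit through the coordinates of a countable product. The resulting CIA consists of scalars plus a nil ideal. It has no continuous norm, and it is neither nuclear nor Mackey-complete.

These results leave open the whole range between commutative and arbitrary algebras. They also leave open whether simplicity, nuclearity, a continuous norm or a weak form of completeness would restore stability.

\subsection{Main theorem and its sharpness}

An algebra is \emph{PI} if some nonzero noncommutative polynomial vanishes identically on it. For a subspace $X\ni1$, let $X^n$ be the span of the products of $n$ elements of $X$.

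\begin{theorem}[Completion dichotomy]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Every real or complex CIA that is PI is locally $m$-convex, and its completion is a CIA.
\item For each of the following descriptions there is a locally $m$-convex CIA whose completion contains an element $K$ such that $1-\lambda K$ is noninvertible for every $\lambda\in\C^\times$.
\begin{enumerate}[label=(\alph*)]
\item It is the simple algebra $\bigcup_kM_{2^k}(\C)$, with a nuclear topology defined by a sequence of submultiplicative norms.
\item It is nuclear and its bounded sets are finite-dimensional. In particular it is quasi-complete, hence sequentially complete.
\item It is metrizable, has no zero divisors, and has a dense subalgebra generated by a subspace $X\ni1$ with $\dim X^n=(n+1)(n+2)/2$ for all $n$.
\end{enumerate}
None of these completions is a CIA.
\item Every complete locally $m$-convex algebra is topologically isomorphic to a quotient of a closed subalgebra of the completion of a locally $m$-convex CIA.
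\end{enumerate}
\end{theorem}

Part (i) assumes neither metrizability nor $m$-convexity. It extends both commutative theorems quoted above to every proper variety, and no larger range of varieties is possible (Corollary~\ref{cor:variety}). Part (ii)(a) contains Han's theorem, because inversion is continuous in the completion of \emph{every} CIA (Proposition~\ref{prop:inversion}). The growth in (ii)(c) cannot be lowered for even one value of $n$ (Corollary~\ref{cor:growth}). Part (iii) describes exactly the complete subquotients that arise from locally $m$-convex CIAs, since subalgebras and quotients inherit $m$-convexity.

\subsection{Mechanism of the proofs}

In a CIA, Cauchy's inequalities bound the powers $a^n$, and polarization then bounds symmetrized products. The obstacle, pointed out in \cite[Remark~A]{GN12}, is to pass from symmetrized to ordered products. A polynomial identity removes it in two steps. The hook theorem of Amitsur and Regev reduces a product of $n$ arbitrary elements to a word in boundedly many elements with Grassmann coefficients. Shirshov's theorem rewrites that word through boundedly many powers. The new ingredient is that the rewriting can be done with coefficients of total size $C^n$. The rearrangement of powers that we use is a quantitative version of Belov's pumping method (see \cite{KBR}), and the passage to Grassmann coefficients follows Kemer and Berele--Regev.

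The counterexamples adapt Kakutani's weighted shift, a norm limit of nilpotent operators with positive spectral radius (see \cite{Rickart}). Related constructions of algebras with dense nil subalgebras are due to Dixon \cite{Dixon} and to Read and Skoufranis (see \cite{Sk}); we do not use them. We place the shift in an algebra of entire power series, where a positive spectral radius becomes an infinite one.

Section~2 collects the input. Section~3 proves the height estimate, and Section~4 deduces part (i). Sections~5 and~6 prove parts (ii) and (iii). Section~7 draws the consequences for varieties and growth.

\section{The analytic and algebraic input}

The CIA axioms enter the proof of $m$-convexity through one estimate on powers. We record it first, and then state the classical theorems on identities that will be combined with it.

\subsection{Powers and inversion}

A locally convex algebra has \emph{equicontinuous powers} if for each continuous seminorm $q$ there is a continuous seminorm $p$ with
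\begin{equation}\label{eq:powers}
q(a^n)\le p(a)^n\qquad\text{for all $a$ and all }n\ge1.
\end{equation}
The next lemma is well known; compare \cite[Remark~A]{GN12}.

\begin{lemma}[Cauchy estimate]\label{lem:powers}
A real or complex CIA has equicontinuous powers, and so does its completion.
\end{lemma}

\begin{proof}
The complexification of a real CIA is a CIA \cite[Proposition~3.4]{Gl}, so we treat the complex case. Given $q$, choose $M\ge1$ and a continuous seminorm $p$ such that $1-a$ is invertible and $q((1-a)^{-1})\le M$ whenever $p(a)<2$. Let $p(a)\le1$, and let $\varphi$ be a linear functional with $|\varphi|\le q$. The function
\[
\lambda\longmapsto\varphi\bigl((1-\lambda a)^{-1}\bigr)\qquad(|\lambda|<2)
\]
is holomorphic, is bounded by $M$, and has Taylor coefficients $\varphi(a^n)$. Thus $q(a^n)\le M$. By homogeneity, \eqref{eq:powers} holds with $Mp$ in place of $p$. It extends to the completion by continuity.
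\end{proof}

\begin{proposition}[Inversion is automatically continuous]\label{prop:inversion}
In an algebra with equicontinuous powers, inversion is continuous on the unit group. This applies to all locally $m$-convex algebras and to all completions of CIAs.
\end{proposition}

\begin{proof}
It suffices to prove continuity at $1$. Given $q$, choose a continuous seminorm $q_1\ge q$ with $q(ab)\le q_1(a)q_1(b)$, and choose $p$ as in \eqref{eq:powers} for $q_1$. Suppose that $1-x$ is invertible and $p(x)<1$. Then
\[
(1-x)^{-1}-1=\sum_{j=1}^{n-1}x^j+x^n(1-x)^{-1}.
\]
Applying $q$ and letting $n\to\infty$ gives $q((1-x)^{-1}-1)\le p(x)/(1-p(x))$.
\end{proof}

Such an algebra is therefore a CIA as soon as its unit group is a neighborhood of $1$.

\subsection{Theorems on polynomial identities}

We identify $\sigma\in S_n$ with the monomial $X_{\sigma(1)}\cdots X_{\sigma(n)}$. For a partition $\lambda$ of $n$, let $\rho_\lambda$ be the irreducible representation, $d_\lambda$ its dimension, and
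\[
e_\lambda=\frac{d_\lambda}{n!}\sum_{\sigma\in S_n}\tr\rho_\lambda(\sigma)\,\sigma
\]
the corresponding central idempotent of $\C[S_n]$.

\begin{theorem}[Classical PI theory]\label{thm:PI}
Let $A$ be a complex PI algebra.
\begin{enumerate}
\item \textup{(Shirshov \cite{Shirshov})} If $A$ is finitely generated, there are an integer $h$ and a finite set $W$ of nonempty words in the generators such that $A$ is spanned by the products $w_1^{k_1}\cdots w_h^{k_h}$ with $w_i\in W$ and $k_i\ge0$.
\item \textup{(Kemer \cite{Kemer})} If $A$ is finitely generated, then for some $D\ge2$ it satisfies the Capelli identity
\[
\sum_{\sigma\in S_D}\sgn(\sigma)\,x_{\sigma(1)}z_1x_{\sigma(2)}\cdots z_{D-1}x_{\sigma(D)}=0.
\]
\item \textup{(Regev \cite{Regev})} The tensor product of $A$ with a PI algebra is PI.
\item \textup{(Amitsur--Regev \cite{AR})} There is $k\ge1$ such that $e_\lambda$ is an identity of $A$ whenever $\lambda_{k+1}>k$.
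\item \textup{(Kaplansky \cite{Kap})} If $A$ is primitive, it is simple and finite-dimensional over its center.
\end{enumerate}
\end{theorem}

\section{A height theorem with exponential cost}

Shirshov's theorem says nothing about the size of the coefficients. We show that they can be kept exponentially bounded in the length of the word. The idea is to merge two reduced words at polynomial cost and to iterate dyadically.

\subsection{Division by the Vandermonde polynomial}

Put $\Delta:=\prod_{i<j}(t_i-t_j)\in\Z[t_1,\dots,t_D]$. Write $\|\cdot\|_1$ for the sum of the absolute values of the coefficients of a polynomial.

\begin{lemma}[Polynomially bounded remainder]\label{lem:division}
Every monomial $t^k$ of degree $|k|$ is congruent modulo $\Delta$ to a homogeneous polynomial $R$ of degree $|k|$ such that each monomial of $R$ has some exponent at most $D-2$, and
\[
\|R\|_1\le1+D!\,(D|k|+1)^{D^2}.
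\]
\end{lemma}

\begin{proof}
We may assume that all $k_i\ge D-1$, since otherwise $R=t^k$ works. Let $\delta=(D-1,\dots,1,0)$, and consider the formal Laurent series
\[
\Psi:=t^{k-\delta}\prod_{i<j}\ \sum_{m_{ij}\ge0}(t_j/t_i)^{m_{ij}}.
\]
Give $t_i$ the weight $i$. The term indexed by $(m_{ij})$ has weight at least $\sum m_{ij}$. Hence $\Psi$ is well defined, and $\Delta\Psi=t^k$ because $\Delta=t^\delta\prod_{i<j}(1-t_j/t_i)$.

Let $Q$ be the sum of the terms of $\Psi$ without negative exponents. They have degree at most $|k|$, hence weight at most $D|k|$. Therefore $\|Q\|_1\le(D|k|+1)^{D^2}$. Set
\[
R:=t^k-\Delta Q=\Delta(\Psi-Q).
\]
The first expression shows that $R$ is a homogeneous polynomial with the stated bound. Every term of $\Psi-Q$ has a negative exponent, and $\Delta$ has degree $D-1$ in each variable. So the second expression gives the assertion on exponents.
\end{proof}

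\subsection{Reduction of words}

Let $F$ be the quotient of $\C\langle Y_1,\dots,Y_r\rangle$ by the ideal of identities of a PI algebra. Then $F$ is PI and is graded by word length.

\begin{proposition}[Exponential height estimate]\label{prop:height}
There are a finite set $W$ of nonempty words and constants $H,C$ with the following property. Every word of length $n\ge1$ equals, in $F$, a linear combination $\sum_vc_vv$ with
\[
\sum_v|c_v|\le C^n,
\]
where each $v$ is a word of length $n$ and a product of at most $H$ factors, each factor being a letter or a power $w^{2j}$ with $w\in W$ and $j\ge1$.
\end{proposition}

\begin{proof}
Take $h$, $W$ and $D$ for $F$ from Theorem~\ref{thm:PI}(i),(ii), with $W\ne\varnothing$. Let $d$ be the greatest length of a word in $W$, and set
\[
S:=(D-1)|W|,\qquad M:=hDd+1,\qquad L:=(S+1)M.
\]
A word has \emph{type} $(s,\ell)$ if it can be factored as
\begin{equation}\label{eq:type}
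u_0w_1^{k_1}u_1\cdots w_{s'}^{k_{s'}}u_{s'},
\qquad s'\le s,\quad w_i\in W,\quad\sum_i|u_i|\le\ell.
\end{equation}
A word \emph{reduces} to a type \emph{at cost} $c$ if it equals, in $F$, a combination of words of the same length and of that type, with coefficients whose absolute values sum to at most $c$. Costs multiply under successive reductions. In Steps 1 and 2 the words have length $n\ge2$, and the constants $c_1,c_2,c$ are independent of $n$.

\smallskip
\emph{Step 1. If $s>S$, a word of type $(s,\ell)$ reduces to type $(s-1,\ell+Dd)$ at cost $n^{c_1}$.}
We may assume $s'=s$ in \eqref{eq:type}. Then some $w\in W$ occurs as the base of at least $D$ of the powers. Single out $D$ of them and write the word as $v_0w^{k_1}v_1\cdots w^{k_D}v_D$. Define a linear map $\Theta:\C[t_1,\dots,t_D]\to F$ by
\[
\Theta(t^m):=v_0w^{m_1}v_1\cdots w^{m_D}v_D.
\]
The Capelli identity with $x_i=w^{D-i}$ and $z_i=v_iw^{m_{i+1}}$ gives $\Theta(\Delta t^m)=0$ for every $m$. Thus our word equals $\Theta(R)$, with $R$ from Lemma~\ref{lem:division}. In each resulting word one of the $D$ powers has exponent at most $D-2$, and we absorb it into the $u_i$. Since $|k|\le n$, the cost is polynomial in $n$.

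\smallskip
\emph{Step 2. If $\ell>L$, a word of type $(S,\ell)$ reduces to type $(S,\ell-1)$ at cost $n^{c_2}$.}
We may assume $\sum|u_i|=\ell$. Then some $u_i$ contains a subword of length $M$. By Shirshov's theorem and the grading, this subword is a combination of words of length $M$ and type $(h,0)$. The cost is bounded, as there are only finitely many words of length $M$. We reach type $(S+h,\ell-M)$. Now $h$ applications of Step~1 lead to type $(S,\ell-M+hDd)=(S,\ell-1)$.

\smallskip
\emph{Step 3. Dyadic iteration.}
Apply Step~1 $S$ times and then Step~2 $L+SDd$ times. This shows that a word of type $(2S,2L)$ and length $n\ge2$ reduces to type $(S,L)$ at cost $n^c$.

We claim that every word of length $n\ge1$ reduces to type $(S,L)$ at cost $5^{cn}(5n)^{-c}$. For $n=1$ this is trivial. For $n\ge2$, split the word into parts of lengths $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Reduce both parts by induction, and then reduce the resulting words of type $(2S,2L)$. Since $n_1n_2\ge n^2/5$, the total cost is at most
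\[
n^c\,\frac{5^{cn}}{(25n_1n_2)^c}\le\frac{5^{cn}}{(5n)^c}.
\]
This proves the claim. Finally, replace each odd power $w^{2j+1}$ by $w^{2j}$ followed by the letters of $w$. The proposition holds with $C=5^c$ and $H=L+S(d+1)$.
\end{proof}

\section{Multiplicative convexity and completion of PI algebras}

Proposition~\ref{prop:height} concerns a fixed number of generators, whereas $m$-convexity concerns products of arbitrarily many different elements. Grassmann coefficients bridge this gap. Throughout the section, $A$ is a locally convex PI algebra.

\subsection{Grassmann coefficients}

Let $G$ be the Grassmann algebra on generators $g_1,g_2,\dots$, with monomial basis $(g_I)$ and even part $G_0$. It satisfies $[[x,y],z]=0$, so $A\otimes G$ is PI by Theorem~\ref{thm:PI}(iii). For a seminorm $q$ on $A$, put
\[
\widetilde q\Bigl(\sum_Ia_I\otimes g_I\Bigr):=\sum_Iq(a_I).
\]
A product of basis monomials is zero or a signed basis monomial. Hence any inequality $q(a_1\cdots a_j)\le p(a_1)\cdots p(a_j)$ on $A$ implies the same inequality for $\widetilde q$ and $\widetilde p$ on $A\otimes G$.

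\begin{lemma}[Even powers]\label{lem:even}
If $q$ and $p$ satisfy \eqref{eq:powers}, then $\widetilde q(b^m)\le(e\,\widetilde p(b))^m$ for all $b\in A\otimes G_0$ and $m\ge1$.
\end{lemma}

\begin{proof}
Let $\Sym(a_1,\dots,a_m)$ be the average of the $m!$ ordered products. Polarization gives
\[
\Sym(a_1,\dots,a_m)=\frac1{2^mm!}\sum_{\varepsilon_i=\pm1}\varepsilon_1\cdots\varepsilon_m\Bigl(\sum_i\varepsilon_ia_i\Bigr)^m.
\]
Since $m^m/m!\le e^m$, scaling yields $q(\Sym(a_1,\dots,a_m))\le e^m\prod_ip(a_i)$. Write $b=\sum a_I\otimes g_I$. The even monomials commute, so
\[
b^m=\sum_{I_1,\dots,I_m}\Sym(a_{I_1},\dots,a_{I_m})\otimes g_{I_1}\cdots g_{I_m}.
\]
Summing the preceding bound proves the lemma.
\end{proof}

Fix $k$ for $A$ as in Theorem~\ref{thm:PI}(iv), and put $r:=2k$. Call the letters $1,\dots,k$ even and the letters $k+1,\dots,r$ odd. For a word $v=v_1\cdots v_n$ in these letters, set
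\[
\xi_j:=\begin{cases}g_{2j-1}g_{2j}&\text{if $v_j$ is an even letter},\\ g_{2j}&\text{if $v_j$ is an odd letter}.\end{cases}
\]
Define signs by $\xi_{\sigma(1)}\cdots\xi_{\sigma(n)}=\varepsilon(\sigma,v)\,\xi_1\cdots\xi_n$, and write $v\sigma:=v_{\sigma(1)}\cdots v_{\sigma(n)}$. Let $\rho(\sigma)$ be the $r^n\times r^n$ matrix with entry $\varepsilon(\sigma,v)$ at each position $(v,v\sigma)$ and zeros elsewhere. This is the signed permutation representation of $S_n$, and it is unitary. By the hook theorem of Berele and Regev \cite{BR}, it contains every $\rho_\lambda$ with $\lambda_{k+1}\le k$.

\begin{lemma}[Reduction to $r$ generators]\label{lem:hook}
Let $q$ be a seminorm on $A$ and $x_1,\dots,x_n\in A$. There are words $u,v$ of length $n$ such that the elements
\[
y_a:=\sum_{j:\,v_j=a}x_j\otimes\xi_j\qquad(1\le a\le r)
\]
satisfy
\[
q(x_1\cdots x_n)\le\frac{r^{3n}}{n!}\,\widetilde q(y_{u_1}\cdots y_{u_n}).
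\]
\end{lemma}

\begin{proof}
Choose a linear functional $\varphi$ with $|\varphi|\le q$ and $\varphi(x_1\cdots x_n)=q(x_1\cdots x_n)$. Define $f(\sigma):=\varphi(x_{\sigma(1)}\cdots x_{\sigma(n)})$, extend $f$ linearly to $\C[S_n]$, and put $\widehat f:=\sum_\sigma f(\sigma)\sigma$. We have $1=\sum_\lambda e_\lambda$, and $f(e_\lambda)=0$ when $\lambda_{k+1}>k$. Hence
\[
q(x_1\cdots x_n)=f(1)=\frac1{n!}\sum_{\lambda_{k+1}\le k}d_\lambda\tr\rho_\lambda(\widehat f).
\]
Each $\rho_\lambda$ in this sum occurs in $\rho$. So $\sum d_\lambda\le r^n$ and $|\tr\rho_\lambda(\widehat f)|\le d_\lambda\|\rho(\widehat f)\|$. The operator norm is at most $r^n$ times the largest modulus of an entry. Thus, for some $u$ and $v$,
\[
q(x_1\cdots x_n)\le\frac{r^{3n}}{n!}\Bigl|\sum_{\sigma:\,v\sigma=u}\varepsilon(\sigma,v)f(\sigma)\Bigr|.
\]
On the other hand, $\xi_j^2=0$ for all $j$, so
\[
y_{u_1}\cdots y_{u_n}=\sum_{\sigma:\,v\sigma=u}\varepsilon(\sigma,v)\,x_{\sigma(1)}\cdots x_{\sigma(n)}\otimes\xi_1\cdots\xi_n.
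\]
As $\xi_1\cdots\xi_n$ is a basis monomial and $|\varphi|\le q$, the lemma follows.
\end{proof}

\subsection{Local \texorpdfstring{$m$}{m}-convexity}

The elements $y_a$ have size up to $n$, which introduces a factor $n^n$. The denominator $n!$ in Lemma~\ref{lem:hook} compensates for it.

\begin{theorem}[From powers to products]\label{thm:mconvex}
A locally convex PI algebra with equicontinuous powers is locally $m$-convex.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:height} to the identities of $A\otimes G$ in $r$ variables. This gives $W,H,C$; let $d$ be the greatest length of a word in $W$. Given a continuous seminorm $q$, choose continuous seminorms $q_1$, $p_1$ and $p\ge q_1$ in turn so that
\begin{align*}
q(a_1\cdots a_j)&\le q_1(a_1)\cdots q_1(a_j)&&(1\le j\le H),\\
q_1(a^m)&\le p_1(a)^m&&(m\ge1),\\
p_1(a_1\cdots a_j)&\le p(a_1)\cdots p(a_j)&&(1\le j\le2d).
\end{align*}

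Let $x_1,\dots,x_n\in A$ with $p(x_j)\le1$, and take $u$ and $y=(y_a)$ from Lemma~\ref{lem:hook}. Then $\widetilde q_1(y_a)\le\widetilde p(y_a)\le n$. The Grassmann coefficients of each $y_a$ have a single parity. For $w\in W$ it follows that
\[
w(y)^2\in A\otimes G_0,\qquad\widetilde p_1(w(y)^2)\le n^{2|w|}.
\]
Lemma~\ref{lem:even} gives $\widetilde q_1(w(y)^{2j})\le(en)^{2j|w|}$. So each word produced by Proposition~\ref{prop:height}, evaluated at $y$, has $\widetilde q$-value at most $(en)^n$. Therefore
\begin{equation}\label{eq:product}
q(x_1\cdots x_n)\le\frac{r^{3n}}{n!}\,C^n(en)^n\le(e^2r^3C)^n.
\end{equation}

Let $O:=\{x:e^2r^3C\,p(x)\le1\}$. By \eqref{eq:product}, all finite products of elements of $O$ lie in $\{q\le1\}$. Their absolutely convex hull is a multiplicatively closed neighborhood of $0$. Its gauge is a continuous submultiplicative seminorm that dominates $q$.
\end{proof}

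\subsection{The completed unit group}

Invertibility in the completion can now be tested on matrices, where the spectral radius is continuous.

\begin{theorem}[Stability under completion]\label{thm:positive}
If a real or complex CIA $A$ is PI, then $A$ is locally $m$-convex and $\widehat A$ is a CIA.
\end{theorem}

\begin{proof}
First let $A$ be complex. It is locally $m$-convex by Lemma~\ref{lem:powers} and Theorem~\ref{thm:mconvex}. Choose a continuous seminorm $p_0$ such that $1-b\in A^\times$ whenever $p_0(b)<1$, and extend it to $\widehat A$. If $\pi:\widehat A\to M_n(\C)$ is a continuous unital homomorphism, the spectral radius of $\pi(b)$ is at most $p_0(b)$ for $b\in A$. By continuity of eigenvalues, the same holds for $b\in\widehat A$.

Fix $a\in\widehat A$ with $p_0(a)<1$. Let $q$ be a nonzero continuous submultiplicative seminorm, and let $A_q$ be the associated Banach algebra. It satisfies the identities of $A$, and its primitive ideals are closed. By Theorem~\ref{thm:PI}(v) and the Gelfand--Mazur theorem, its primitive quotients are matrix algebras over $\C$. So the image $c\in A_q$ of $1-a$ is invertible in every primitive quotient.

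Thus $c$ acts injectively on every simple left module. It therefore lies in no maximal left ideal, and has a left inverse $c'$. The same reasoning applies to $c'$, so $c\in A_q^\times$. These inverses are compatible as $q$ varies, and $\widehat A=\varprojlim A_q$. Hence $1-a\in\widehat A^\times$, and $\widehat A$ is a CIA by Proposition~\ref{prop:inversion}.

If $A$ is real, its complexification is a CIA and satisfies the multilinear identities of $A$. The complex case shows that $A$ is locally $m$-convex and that $\widehat A\otimes_\R\C$ is a CIA. An element of $\widehat A$ that is invertible in $\widehat A\otimes_\R\C$ is invertible in $\widehat A$. So $\widehat A$ is a CIA.
\end{proof}

\section{Weighted shifts with unbounded spectrum}

We turn to the counterexamples. All three map into one algebra of infinite matrices, where noninvertibility is easy to detect.

\subsection{The ambient algebra}

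For $f\in\ell^\infty(\Z)$, put $(\tau f)(j):=f(j+1)$. Let $\cE$ consist of the series $a=\sum_{n\in\Z}f_nU^n$ with $f_n\in\ell^\infty(\Z)$ and
\[
|a|_m:=\sum_{n\in\Z}m^{|n|}\|f_n\|_\infty<\infty\qquad(m=1,2,\dots).
\]
We regard $a$ as the matrix with entry $f_n(j)$ at $(j,j+n)$, so that $Uf=(\tau f)U$. The norms $|\cdot|_m$ are submultiplicative and make $\cE$ a Fr\'echet algebra. For $\alpha\in\ell^\infty(\Z)$ we have
\[
(\alpha U)^n=\alpha^{(n)}U^n,\qquad\alpha^{(n)}:=\alpha\cdot\tau\alpha\cdots\tau^{n-1}\alpha.
\]

\begin{lemma}[Noninvertibility along a line]\label{lem:line}
Suppose that $\|\alpha^{(n)}\|_\infty\ge\delta^n$ for some $\delta>0$ and all $n\ge1$. Then $1-\lambda\alpha U\notin\cE^\times$ for every $\lambda\in\C^\times$.
\end{lemma}

\begin{proof}
Suppose that $b=\sum f_nU^n\in\cE$ satisfies $b=1+\lambda\alpha Ub$. Iterating and comparing coefficients gives
\[
f_n=\lambda^n\alpha^{(n)}+\lambda^l\alpha^{(l)}\tau^lf_{n-l}\qquad(l>n\ge1).
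\]
The last term tends to $0$ as $l\to\infty$, since $\|f_{n-l}\|_\infty\le|b|_m\,m^{n-l}$ for every $m$. Thus $\|f_n\|_\infty\ge(|\lambda|\delta)^n$ for all $n\ge1$. This contradicts $|b|_m<\infty$ when $m|\lambda|\delta\ge1$.
\end{proof}

A continuous unital homomorphism into $\cE$ extends to the completion and preserves units. In each example it therefore suffices to find a Cauchy net whose image in $\cE$ converges to such a shift $\alpha U$. Its limit is the required element $K$.

\subsection{A simple nuclear algebra}

For $f\in\ell^\infty(\Z)$ and $k\ge0$, define
\begin{align*}
\osc_kf&:=\sup\{|f(i)-f(j)|:i\equiv j\bmod2^k\},\\
\|f\|_m&:=\|f\|_\infty+\sup_{k\ge0}m^k\osc_kf.
\end{align*}
Let $\cP\subseteq\cE$ be the algebra of finite sums $\sum f_nU^n$ in which each $f_n$ is periodic, with period a power of $2$. Give it the norms
\[
p_m\Bigl(\sum_nf_nU^n\Bigr):=\sum_nm^{|n|}\|f_n\|_m.
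\]
They are submultiplicative, because $\|\cdot\|_m$ is submultiplicative and $\tau$-invariant. They also dominate the norms $|\cdot|_m$.

\begin{lemma}[Nuclearity]\label{lem:nuclear}
The space $\cP$ is nuclear.
\end{lemma}

\begin{proof}
Let $P_kf$ be the $2^k$-periodic function that agrees with $f$ on $\{0,\dots,2^k-1\}$, and let $P_{-1}:=0$. For $k\ge0$,
\[
\|(P_k-P_{k-1})f\|_\infty\le(4m)^{1-k}\|f\|_{4m};
\]
for $k\ge1$ this holds because the left side is at most $\osc_{k-1}f$. Every $2^k$-periodic function $g$ satisfies $\|g\|_m\le3m^k\|g\|_\infty$. So the operators
\[
T_{n,k}\Bigl(\sum_lf_lU^l\Bigr):=\bigl((P_k-P_{k-1})f_n\bigr)U^n
\]
have rank at most $2^k$ and satisfy $p_m(T_{n,k}a)\le12m\,4^{-k-|n|}p_{4m}(a)$. Their sum is the identity of $\cP$. The nuclear norm of an operator is at most its rank times its norm, and $\sum_{n,k}2^k4^{-k-|n|}<\infty$. Hence the identity $(\cP,p_{4m})\to(\cP,p_m)$ is nuclear for every $m$.
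\end{proof}

Let $B_k\subseteq\cP$ consist of the block diagonal matrices having one and the same block on all the intervals $[2^ki,2^k(i+1))$, $i\in\Z$. Then $B_k\cong M_{2^k}(\C)$ and $B_k\subseteq B_{k+1}$. Put
\[
B:=\bigcup_kB_k,
\]
with the topology of $\cP$. Let $N_k$ be the strictly upper triangular part of $B_k$. These nilpotent algebras also increase with $k$.

Let $\nu$ be the $2$-adic valuation, with $\nu(0)=\infty$, and define
\begin{equation}\label{eq:kakutani}
\alpha(j):=e^{-\nu(j+1)^2},\qquad
\alpha_k:=\alpha\cdot\mathbf 1_{\{j:\,\nu(j+1)<k\}},\qquad
K_k:=\alpha_kU.
\end{equation}
The function $\alpha_k$ is $2^k$-periodic and vanishes whenever $(j,j+1)$ crosses a block boundary. Thus $K_k\in N_k$.

\begin{proposition}[The matrix counterexample]\label{prop:a}
The algebra $B$ has the properties in Theorem~\ref{thm:main}\textup{(ii)(a)}. Moreover, $(K_k)$ is Cauchy in $B$ and converges to $\alpha U$ in $\cE$, and
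\begin{equation}\label{eq:lower}
e^{-6n}\le\|\alpha^{(n)}\|_\infty\le1.
\end{equation}
\end{proposition}

\begin{proof}
An increasing union of simple algebras with a common identity is simple. Nuclearity is inherited from $\cP$. If $b\in B_k$ and $p_1(b)<1$, the Neumann series for $(1-b)^{-1}$ converges in the finite-dimensional algebra $B_k$. So $B$ is a CIA by Proposition~\ref{prop:inversion}.

If $i\equiv j\bmod2^l$, then either $\nu(i+1)=\nu(j+1)$ or both valuations are at least $l$. Hence $\osc_l(\alpha-\alpha_k)\le e^{-\max(k,l)^2}$, and
\[
\|\alpha-\alpha_k\|_m\le2\sup_{l\ge k}m^le^{-l^2}\longrightarrow0\qquad(k\to\infty).
\]
This proves both assertions on $(K_k)$. At most $n2^{-l}$ of the integers $1,\dots,n$ have valuation $l$, so
\[
\alpha^{(n)}(0)=\exp\Bigl(-\sum_{i=1}^n\nu(i)^2\Bigr)\ge\exp\Bigl(-n\sum_{l\ge1}l^22^{-l}\Bigr)=e^{-6n}.
\]
This gives \eqref{eq:lower}, and Lemma~\ref{lem:line} applies.
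\end{proof}

\subsection{A quasi-complete algebra}

A sequentially complete metrizable algebra is complete, so the next example cannot be metrizable. We spread the sequence $(K_k)$ over an uncountable index set.

Let $\Gamma$ be uncountable. For finite nonempty $F\subseteq\Gamma$ introduce symbols $\epsilon_F$, and define
\[
Q:=\C1\oplus\bigoplus_FN_{|F|}\,\epsilon_F,\qquad(x\epsilon_F)(x'\epsilon_{F'}):=xx'\,\epsilon_{F\cup F'}.
\]
For an at most countable $J\subseteq\Gamma$, let $Q_J$ be the subalgebra involving only the sets $F\subseteq J$, with its finest locally convex topology. There are unital homomorphisms
\[
\pi_J:Q\longrightarrow Q_J,\qquad\psi:Q\longrightarrow B,
\]
where $\pi_J$ deletes the terms with $F\not\subseteq J$ and $\psi$ replaces every $\epsilon_F$ by $1$. Give $Q$ the initial topology for $\psi$ and all the $\pi_J$.

\begin{proposition}[The quasi-complete counterexample]\label{prop:b}
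The algebra $Q$ has the properties in Theorem~\ref{thm:main}\textup{(ii)(b)}.
\end{proposition}

\begin{proof}
Enumerate $J=\{\gamma_1,\gamma_2,\dots\}$. For numbers $c_i\ge1$, put $c_F:=\prod_{\gamma_i\in F}c_i$. Since $c_{F\cup F'}\le c_Fc_{F'}$, the norm
\[
\lambda1+\sum_Fx_F\epsilon_F\longmapsto|\lambda|+\sum_Fc_F\,p_1(x_F)
\]
on $Q_J$ is submultiplicative. Only finitely many $F$ have a given largest index $i$, and each $N_{|F|}$ is finite-dimensional. So any seminorm on $Q_J$ is dominated by a multiple of such a norm, once the $c_i$ are large enough. Hence $Q_J$ and $Q$ are locally $m$-convex.

Each $Q_J$ has at most countable dimension and its finest locally convex topology. It is therefore nuclear, with finite-dimensional bounded sets. The maps $\pi_J$ separate points, so $Q$ embeds in $B\times\prod_JQ_J$ and is Hausdorff and nuclear. Every sequence in $Q$ lies in some $Q_J$, on which $\pi_J$ is the identity. Hence no bounded set contains an infinite linearly independent sequence.

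Any element $\sum x_F\epsilon_F$ is nilpotent, since the union of the sets $F$ involved has a finite size $k$ and all the $x_F$ lie in $N_k$. Thus $Q^\times=\{a:\pi_\varnothing(a)\ne0\}$ is open, and $Q$ is a CIA.

For each $J$ and $k\ge1$, choose a $k$-element set $F(J,k)$ disjoint from $J$, and put
\[
a_{J,k}:=K_k\,\epsilon_{F(J,k)}.
\]
Direct the pairs $(J,k)$ by inclusion and size. We have $\pi_{J_0}(a_{J,k})=0$ for $J\supseteq J_0$, and $\psi(a_{J,k})=K_k$. So this net is Cauchy, and its image in $\cE$ converges to $\alpha U$. Lemma~\ref{lem:line} applies by \eqref{eq:lower}.
\end{proof}

\subsection{A domain of minimal growth}

The third example has no nonzero nilpotent elements. Fix $\zeta\in\T$ that is not a root of unity. Embed $C(\T)$ isometrically in $\ell^\infty(\Z)$ by sending $f$ to $j\mapsto f(\zeta^j)$. Then $(\tau f)(z)=f(\zeta z)$. Let $\cD\subseteq C(\T)$ be the disc algebra, and put
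\[
\omega(z):=e^{-1/|1-z|},\qquad\omega(1):=0,\qquad V:=\omega U.
\]
Note that $\int_\T\log\omega=-\infty$. For each $M$, the function $\max(\log\omega,-M)$ is continuous, so its averages along the rotation converge uniformly to its integral. Letting $M\to\infty$ gives $\|\omega^{(n)}\|_\infty^{1/n}\to0$. Therefore all the series in
\[
B_\zeta:=\Bigl\{\sum_{n\ge0}f_nV^n:\ f_n\in\cD,\ \sup_n\|f_n\|_\infty^{1/(n+1)}<\infty\Bigr\}
\]
converge absolutely in $\cE$. Give $B_\zeta$ the subspace topology.

\begin{proposition}[The quantum plane counterexample]\label{prop:c}
The algebra $B_\zeta$ has the properties in Theorem~\ref{thm:main}\textup{(ii)(c)}.
\end{proposition}

\begin{proof}
The coefficients $f_n$ are uniquely determined, since $\omega^{(n)}$ has finitely many zeros. The product is given by
\[
(fV^n)(gV^l)=f\,(\tau^ng)\,V^{n+l},
\]
so $B_\zeta$ is a subalgebra of $\cE$. Comparing lowest terms shows that it is a domain, because $\cD$ is one.

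If $a\in B_\zeta$ and $|1-a|_1<1$, its constant coefficient $f_0$ is invertible in $\cD$. Then $a=f_0(1-b)$, where $b=\sum_{n\ge1}b_nV^n$ and $\|b_n\|_\infty\le C^n$ for some $C$. The coefficient of $V^n$ in the formal series $\sum_jb^j$ has norm at most $(2C)^n$. So $a$ is invertible in $B_\zeta$, and $B_\zeta$ is a CIA.

Let $X$ be the span of $1$, $z$ and $V$. Since $Vz=\zeta zV$, the elements $z^iV^l$ with $i+l\le n$ form a basis of $X^n$. This gives the stated dimension. The subalgebra generated by $X$ is dense, because polynomials are dense in $\cD$.

We claim that $1-z$ lies in the uniform closure of $\omega\cD$. The argument is the classical one of Szeg\H o type. Let $\mu$ be a complex measure on $\T$ that annihilates $\omega\cD$. By the F.~and M.~Riesz theorem, $\omega\mu$ has a density $h\in H^1$. Then $h/\omega$ is integrable, being the density of $\mu$ on $\T\setminus\{1\}$. The inequality
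\[
\log|h|\le\log\omega+|h/\omega|
\]
gives $\int\log|h|=-\infty$. A nonzero $H^1$ function has an integrable logarithm \cite{Hoffman}, so $h=0$. Thus $\mu$ is supported at $1$ and annihilates $1-z$. The Hahn--Banach theorem proves the claim.

It follows that $(1-z)U$ lies in the closure of $\cD V\subseteq B_\zeta$. The polynomial $(1-z)^{(n)}=\prod_{j=0}^{n-1}(1-\zeta^jz)$ takes the value $1$ at the origin, so its supremum on $\T$ is at least $1$. Lemma~\ref{lem:line} applies with $\delta=1$.
\end{proof}

\section{Arbitrary algebras inside a completion}

By \eqref{eq:lower}, the powers of the shift \eqref{eq:kakutani} behave like the powers of a complex variable. Allowing coefficients in another algebra turns this into a universality statement.

\begin{theorem}[Universality]\label{thm:universal}
Let $E$ be a complete locally $m$-convex algebra. There is a locally $m$-convex CIA $B_E$ such that $E$ is a quotient of a closed subalgebra of $\widehat{B_E}$.
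\end{theorem}

\begin{proof}
Define $\cE(E)$ like $\cE$, with bounded functions $f_n:\Z\to E$ as coefficients and with the seminorms
\[
\sum_nm^{|n|}\sup_jq(f_n(j)),
\]
where $q$ runs through the continuous submultiplicative seminorms of $E$. This algebra is complete and locally $m$-convex. Put
\[
B_E:=\C1\oplus\bigcup_k(N_k\otimes E)\subseteq\cE(E).
\]
The second summand is a nil ideal. The scalar part is continuous, since it is read off from the coefficient of $U^0$. So $B_E$ is a CIA, and $\widehat{B_E}$ is its closure in $\cE(E)$.

Let $\mathcal O$ be the algebra of power series $g=\sum_{n\ge0}x_nt^n$ over $E$ with $x_0\in\C1$ for which all the seminorms $\sum m^nq(x_n)$ are finite. It is complete. The map
\[
\Phi:\mathcal O\longrightarrow\cE(E),\qquad\Phi(g):=\sum_{n\ge0}\alpha^{(n)}x_nU^n,
\]
with $\alpha$ from \eqref{eq:kakutani} and $\alpha^{(0)}=1$, is a unital homomorphism. By \eqref{eq:lower} it is a topological embedding, so its image is closed. That image lies in $\widehat{B_E}$, because
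\[
K_k^n\otimes x\longrightarrow\alpha^{(n)}xU^n\qquad(k\to\infty)
\]
for $n\ge1$ and $x\in E$. Finally, $g\mapsto g(1)$ is a continuous unital homomorphism from $\mathcal O$ onto $E$. It is open, since it has the continuous linear section $x\mapsto xt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:positive}. Propositions~\ref{prop:a}, \ref{prop:b} and~\ref{prop:c} supply the algebras in part (ii). In each completion the nonunits $1-\lambda K$ tend to $1$ as $\lambda\to0$, so the unit group is not open. Part (iii) is Theorem~\ref{thm:universal}.
\end{proof}

\section{Consequences and the exact boundary}

The positive theorem and the examples meet in two sharp statements, one about identities and one about growth.

\subsection{Varieties}

A \emph{variety} is the class of all algebras satisfying a given set of polynomial identities. It is \emph{proper} if it is not the class of all algebras.

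\begin{corollary}[Classification of the stable varieties]\label{cor:variety}
For a variety $\mathcal V$ of real or complex algebras, the following are equivalent:
\begin{enumerate}
\item $\mathcal V$ is proper;
\item the completion of every CIA in $\mathcal V$ is a CIA;
\item every CIA in $\mathcal V$ is locally $m$-convex;
\item the unit group of every Mackey-complete CIA in $\mathcal V$ is a regular Lie group in Milnor's sense.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(i) shows that (i) implies (ii) and (iii). A Mackey-complete locally $m$-convex CIA has a regular unit group \cite{GN12}, so (iii) implies (iv). If $\mathcal V$ is not proper, then (ii) fails by \cite{Han} or Theorem~\ref{thm:main}(ii). So does (iv), since Han and Saluta constructed a complete CIA whose unit group is not regular \cite{HS}. These complex examples may also be viewed as real algebras.
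\end{proof}

\subsection{The growth threshold}

\begin{corollary}[Optimal growth bound]\label{cor:growth}
Let $A$ be a CIA, and let $X\ni1$ be a finite-dimensional subspace of $\widehat A$ that generates a dense subalgebra. If
\[
\dim X^n<\frac{(n+1)(n+2)}2\qquad\text{for some }n\ge1,
\]
then $\widehat A$ is a CIA. The conclusion can fail when equality holds for all $n$.
\end{corollary}

\begin{proof}
The right side equals $1+\sum_{d=1}^n(d+1)$. Hence $\dim(X^d/X^{d-1})\le d$ for some $d\ge1$, where $X^0=\C1$. By Bergman's gap argument \cite[Lemma~2.4 and Theorem~2.5]{KL}, this forces $\dim X^l=O(l)$. A finitely generated algebra of at most linear growth is PI, by the theorem of Small, Stafford and Warfield \cite{SSW}. Identities pass to the closure, so $A$ is PI and Theorem~\ref{thm:positive} applies. The last assertion is Proposition~\ref{prop:c}.
\end{proof}

\subsection{Scope of the results}

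The identity in Theorem~\ref{thm:main}(i) cannot be replaced by its local or residual form. The algebra $B$ is an increasing union of finite-dimensional algebras. The algebra $B_\zeta$ is separated by its quotients modulo the closed ideals $\{f_0=\dots=f_{n-1}=0\}$, and these quotients satisfy $[x_1,y_1]\cdots[x_n,y_n]=0$.

Two limitations remain. Corollary~\ref{cor:variety} classifies varieties and not individual algebras; a Banach algebra is a complete CIA whether or not it is PI. Also, without $m$-convexity we obtain only a necessary condition on subquotients of completed CIAs, namely equicontinuous powers. We do not know whether it is sufficient.

\begin{remark}[Entire functions]
Theorem~\ref{thm:mconvex} does not require an open unit group. Suppose that all entire functions operate on a complete metrizable locally convex algebra. Then its powers are equicontinuous \cite{ElK}, so it is locally $m$-convex if it is PI. This extends the commutative theorem of Mitiagin, Rolewicz and \.Zelazko \cite{MRZ} to all proper varieties. By \cite{Zel}, the identity cannot be omitted.
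\end{remark}

\begin{thebibliography}{99}

\bibitem{AR} S.~A. Amitsur and A.~Regev, \emph{PI-algebras and their cocharacters}, J. Algebra \textbf{78} (1982), 248--254.

\bibitem{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem{Dixon} P.~G. Dixon, \emph{A Jacobson-semisimple Banach algebra with a dense nil subalgebra}, Colloq. Math. \textbf{37} (1977), 81--82.

\bibitem{ElK} A.~El Kinani, \emph{Equicontinuity of power maps in locally pseudo-convex algebras}, Comment. Math. Univ. Carolin. \textbf{44} (2003), 91--98.

\bibitem{Gl} H.~Gl\"ockner, \emph{Algebras whose groups of units are Lie groups}, Studia Math. \textbf{153} (2002), 147--177.

\bibitem{GN12} H.~Gl\"ockner and K.-H. Neeb, \emph{When unit groups of continuous inverse algebras are regular Lie groups}, Studia Math. \textbf{211} (2012), 95--109.

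\bibitem{GN26} H.~Gl\"ockner and K.-H. Neeb, \emph{Infinite-Dimensional Lie Groups}, arXiv:2602.12362 (2026).

\bibitem{Han} Z.~Han, \emph{The completion of a continuous inverse algebra need not be a continuous inverse algebra}, arXiv:2608.23657 (2026).

\bibitem{HS} Z.~Han and F.~Saluta, \emph{Completeness of the model space does not force regularity for infinite-dimensional Lie groups}, arXiv:2607.28557 (2026).

\bibitem{Hoffman} K.~Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

\bibitem{KBR} A.~Kanel-Belov and L.~H. Rowen, \emph{Computational Aspects of Polynomial Identities}, A K Peters, 2005.

\bibitem{Kap} I.~Kaplansky, \emph{Rings with a polynomial identity}, Bull. Amer. Math. Soc. \textbf{54} (1948), 575--580.

\bibitem{Kemer} A.~R. Kemer, \emph{Capelli identities and nilpotency of the radical of a finitely generated PI-algebra}, Dokl. Akad. Nauk SSSR \textbf{255} (1980), 793--797.

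\bibitem{KL} G.~R. Krause and T.~H. Lenagan, \emph{Growth of Algebras and Gelfand--Kirillov Dimension}, revised ed., Amer. Math. Soc., 2000.

\bibitem{MRZ} B.~Mitiagin, S.~Rolewicz and W.~\.Zelazko, \emph{Entire functions in $B_0$-algebras}, Studia Math. \textbf{21} (1962), 291--306.

\bibitem{Neeb} K.-H. Neeb, \emph{Towards a Lie theory of locally convex groups}, Japan. J. Math. \textbf{1} (2006), 291--468.

\bibitem{Regev} A.~Regev, \emph{Existence of identities in $A\otimes B$}, Israel J. Math. \textbf{11} (1972), 131--152.

\bibitem{Rickart} C.~E. Rickart, \emph{General Theory of Banach Algebras}, Van Nostrand, 1960.

\bibitem{Shirshov} A.~I. Shirshov, \emph{On rings with identity relations}, Mat. Sb. \textbf{43} (1957), 277--283.

\bibitem{Sk} P.~Skoufranis, \emph{Normal limits of nilpotents in $C^*$-algebras}, arXiv:1205.3537 (2012).

\bibitem{SSW} L.~W. Small, J.~T. Stafford and R.~B. Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

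\bibitem{Turpin} P.~Turpin, \emph{Une remarque sur les alg\`ebres \`a inverse continu}, C. R. Acad. Sci. Paris S\'er. A \textbf{270} (1970), 1686--1689.

\bibitem{Zel} W.~\.Zelazko, \emph{Concerning entire functions in $B_0$-algebras}, Studia Math. \textbf{110} (1994), 283--290.

\end{thebibliography}

\end{document}
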